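\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\area}{\mathtt{area}}
\DeclareMathOperator{\width}{\mathtt{width}}
\DeclareMathOperator{\height}{\mathtt{height}}
\DeclareMathOperator{\base}{\mathtt{base}}

\title{Simpler Approximations for Translational Packing\\ of Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing pieces of fixed orientation into a small container is a basic task in manufacturing. For convex polygons and an axis-parallel rectangular container of minimum area, Kurpisz and Suter gave a $9.\overline{4}$-approximation algorithm that runs in time $\mathcal{O}(n^2+N)$ on $n$ polygons with $N$ vertices in total.

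We give a short, self-contained proof of their theorem, with the better factor $9$ and running time $\mathcal{O}(n\log n+N)$. One pass through the polygons, sorted by height, distributes them over three boxes that stand side by side. The proof needs no analysis of first-fit packing, no case distinction and no optimization of a parameter. The same construction is a $9$-approximation for Polygon Strip Packing, and an additional averaging step lowers both factors to $8$.
\end{abstract}

\section{Introduction}

When parts are cut from wood or patterned cloth, the grain or the pattern often dictates their orientation. A layout may then shift the parts but not turn them, and it should use as little material as possible. We consider this task for convex polygons and a rectangular container.

For axis-parallel rectangles, such problems are well understood. Minimizing the area of the container admits a PTAS~\cite{bansal}, and packing into a strip of fixed width admits a $(5/3+\epsilon)$-approximation~\cite{harren}. These results do not carry over to convex polygons, since a thin diagonal piece covers almost none of its bounding box. Alt, de Berg and Knauer~\cite{alt} overcame this obstacle by sorting pieces of similar height by slope, and Aamand, Abrahamsen, Beretta and Kleist~\cite{aamand} adapted the method to other containers. Their results include, respectively:
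\begin{itemize}
\item A $23.78$-approximation for \textsc{Polygon Area Minimization}.
\item A $51$-approximation for \textsc{Polygon Strip Packing}.
\end{itemize}
Kurpisz and Suter~\cite{ks} lowered these factors to $9.\overline{4}$ and $21.\overline{8}$. The first of these, obtained in time $\mathcal{O}(n^2+N)$, is their main theorem. It is still the guarantee listed in the recent overview in~\cite{polyhedra}, and we know of no other proof of it.

\subsection{Our results}

The proof in~\cite{ks} encloses each polygon in a parallelogram, using a case distinction to keep its base short. It straightens the parallelograms into rectangles and packs these by a first-fit rule, for which it invokes a theorem of Coffman, Garey, Johnson and Tarjan~\cite{coffman}. It then reorders each shelf by slope and optimizes the width of the shelves. We remove the case distinction, the first-fit theorem and the optimization, and obtain the following in time $\mathcal{O}(n\log n+N)$:
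\begin{itemize}
\item A $9$-approximation for \textsc{Polygon Area Minimization}.
\end{itemize}
The whole proof is in Section~\ref{sec:area} and uses no outside result. Sections~\ref{sec:strip} and~\ref{sec:eight} add two by-products with the same running time:
\begin{itemize}
\item A $9$-approximation for \textsc{Polygon Strip Packing}, by the same algorithm.
\item An $8$-approximation for both problems, by one further idea.
\end{itemize}

Several ingredients are known. Spines and the ordering by slope come from~\cite{alt}, and the parallelogram behind Lemma~\ref{lem:area} appears in~\cite{aamand,ks}. Forming shelves by height and base length, and only then ordering each by slope as in Lemma~\ref{lem:shelf}, is the idea of~\cite{ks}. Collecting overflowing items in a column, together with the bound on its height, is the argument of Moon and Moser~\cite{moon} for squares; see~\cite[Lemma~2.1]{badger} for an exposition. Our contribution is the way these are assembled: we put the first shelf \emph{beside} the others, and choose the shelf length so that all the others together fit into the height reserved for the first.

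\section{Preliminaries}

An instance $I$ consists of $n\geq 1$ convex polygons with non-empty interior, each given as a list of its vertices. There are $N$ vertices in total, and arithmetic operations have unit cost. A \textbf{box} is an axis-parallel rectangle, and an $a\times b$ box has width $a$ and height $b$. To \textbf{pack} polygons into a box is to translate them into it so that their interiors are pairwise disjoint.

We write $\width(p)$ and $\height(p)$ for the horizontal and vertical extent of a polygon $p$, and set
\[
A:=\sum_{p\in I}\area(p),\qquad w:=\max_{p\in I}\width(p),\qquad h:=\max_{p\in I}\height(p).
\]

\begin{problem}[\textsc{Polygon Packing}]
Given an instance $I$, the goals are as follows.
\begin{itemize}
\item \textsc{Area Minimization:} Pack $I$ into a box of least area.
\item \textsc{Strip Packing:} Assuming $w\leq 1$, pack $I$ into a box of width $1$ and least height.
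\end{itemize}
\end{problem}

Let $\opt(I)$ be the optimal value. Every feasible box has area at least $A$, width at least $w$ and height at least $h$. Hence $\opt(I)\geq\max\{A,wh\}$ for \textsc{Area Minimization}, and $\opt(I)\geq\max\{A,h\}$ for \textsc{Strip Packing}.

\section{Shelf Packing Algorithms}

This section serves only as a comparison. A shelf algorithm takes the items in order of non-increasing height and arranges them in rows, called \textbf{shelves}, which are stacked on one another. Three rules for filling the shelves are relevant here.
\begin{itemize}
\item \emph{Next fit} starts a new shelf with any item that overflows the current one.
\item \emph{First fit} keeps all shelves open and uses the lowest one that has room.
\item The rule of \emph{Moon and Moser} moves an overflowing item to a separate column and continues with an empty shelf.
\end{itemize}
Kurpisz and Suter obtain the factor $11.66$ from next fit. To reach $9.\overline{4}$ they use first fit, whose analysis~\cite[Theorem~3]{coffman} must account for items that return to earlier shelves and requires all items to be narrow.

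The third rule is easy to analyze and even tolerates items longer than a shelf. With all shelves stacked, however, it is too weak. For shelves of capacity $T$ it gives a $(T+3w)\times(h+2A/T)$ box, and the best factor this bound yields against $\max\{A,wh\}$ is $5+2\sqrt6\approx 9.90$. The waste lies next to the first shelf, which has no overflowing item in its part of the column. Moving that shelf to the side avoids this waste.

\section{An Efficient $9$-Approximation for \textsc{Polygon Area Minimization}}
\label{sec:area}

We begin by measuring how much room a polygon takes up on a shelf.

\begin{definition}
\label{def:base}
Translate the polygon $p$ so that one of its lowest vertices is the origin. The \textbf{spine} of $p$ is the segment from the origin to a highest vertex; in both choices, ties are broken to the left. The spine lies on a line $x=\sigma y$, and we call $\sigma$ the \textbf{slant} of $p$. Let $[-\ell(p),r(p)]$ be the range of the function $x-\sigma y$ on $p$, so that $\ell(p),r(p)\geq0$. We set
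\[
\base(p):=\ell(p)+r(p),\qquad\text{and}\qquad \base(S):=\sum_{p\in S}\base(p)\quad\text{for }S\subseteq I.
\]
\end{definition}

\begin{lemma}
\label{lem:area}
Every $p\in I$ satisfies $\base(p)\height(p)\leq 2\area(p)$.
\end{lemma}

\begin{proof}
The shear $(x,y)\mapsto(x-\sigma y,y)$ preserves area and convexity, and it turns the spine into a segment of length $\height(p)$ on the $y$-axis. Joining this segment to a leftmost and to a rightmost point of the sheared polygon gives two triangles inside it. They lie on opposite sides of the $y$-axis and have areas $\ell(p)\height(p)/2$ and $r(p)\height(p)/2$.
\end{proof}

\begin{lemma}
\label{lem:shelf}
If $S\subseteq I$ consists of polygons of height at most $H$ and $\base(S)\leq T$, then $S$ can be packed into a $(T+2w)\times H$ box.
\end{lemma}

\begin{proof}
Number the polygons $p_1,\dots,p_m$ of $S$ so that their slants satisfy $\sigma_1\leq\dots\leq\sigma_m$. Let $t_0:=0$ and $t_i:=t_{i-1}+\base(p_i)$. From the position in Definition~\ref{def:base}, move $p_i$ to the right by $t_{i-1}+\ell(p_i)$. Each of its points $(x,y)$ then satisfies $0\leq y\leq H$ and
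\begin{equation}
\label{eq:fan}
t_{i-1}+\sigma_i y\;\leq\;x\;\leq\;t_i+\sigma_i y.
\end{equation}
For $i<j$ and $y\geq0$ we have $t_i+\sigma_iy\leq t_{j-1}+\sigma_jy$, so $p_i$ and $p_j$ have disjoint interiors. By~\eqref{eq:fan}, each polygon has a lowest vertex in $[0,T]\times\{0\}$. As its width is at most $w$, it lies in $[-w,T+w]\times[0,H]$.
\end{proof}

These two lemmas are all the geometry that the main result needs.

\begin{theorem}
\label{thm:main}
For every $H\geq h$, one can pack $I$ in time $\mathcal{O}(n\log n+N)$ into a box of height $H$ and width at most $4A/H+5w$. For $H=h$, this is a $9$-approximation for \textsc{Polygon Area Minimization}.
\end{theorem}

\begin{proof}
Let
\begin{equation}
\label{eq:T}
T:=\frac1H\sum_{p\in I}\base(p)\height(p),
\end{equation}
so that $0<T\leq 2A/H$ by Lemma~\ref{lem:area}. Sort $I$ by non-increasing height and split this list as
\[
S_0,\ c_1,\ S_1,\ c_2,\ \dots,\ c_k,\ S_k.
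\]
Here $S_j$ is the longest, possibly empty, prefix of the remaining list with $\base(S_j)\leq T$, and $c_{j+1}$ is the polygon following it, if there is one.

For $1\leq j\leq k$, the set $G_j:=S_{j-1}\cup\{c_j\}$ has $\base(G_j)>T$, and all its members are at least as tall as $c_j$. Since these sets are disjoint,
\[
T\sum_{j=1}^k\height(c_j)\;\leq\;\sum_{j=1}^k\sum_{p\in G_j}\base(p)\height(p)\;\leq\;TH.
\]
So the heights of $c_1,\dots,c_k$ add up to at most $H$. We now fill three boxes, as in Figure~\ref{fig:boxes}.
\begin{enumerate}
\item The set $S_0$ fits into a $(T+2w)\times H$ box by Lemma~\ref{lem:shelf}.
\item The polygons $c_1,\dots,c_k$, one above the other, fit into a $w\times H$ box.
\item For $j\geq1$, no member of $S_j$ is taller than $c_j$, so Lemma~\ref{lem:shelf} packs $S_j$ into a shelf of size $(T+2w)\times\height(c_j)$. Stacked, these shelves fit into a $(T+2w)\times H$ box.
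\end{enumerate}
Side by side, the three boxes have width $2T+5w\leq 4A/H+5w$. For $H=h$, their area is at most
\[
4A+5wh\;\leq\;9\opt(I).
\]

Spines and bases are found in time $\mathcal{O}(N)$ by taking minima and maxima over the vertices. Sorting $I$ by height and the sets $S_j$ by slant takes time $\mathcal{O}(n\log n)$, and all other steps take linear time.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.9cm]
\filldraw[fill=black!8] (0,0) rectangle (4,3);
\node at (2,1.5) {$S_0$};
\foreach \lo/\hi/\n in {0/1.2/1,1.2/2.1/2,2.1/2.7/3}{
  \filldraw[fill=black!22] (4,\lo) rectangle (5,\hi);
  \filldraw[fill=black!8] (5,\lo) rectangle (9,\hi);
  \node at (4.5,{(\lo+\hi)/2}) {$c_{\n}$};
  \node at (7,{(\lo+\hi)/2}) {$S_{\n}$};
}
\draw[thick] (0,0) rectangle (9,3);
\draw[thick] (4,0)--(4,3) (5,0)--(5,3);
\node[left] at (0,1.5) {$H$};
\node at (2,-0.35) {$T+2w$};
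\node at (4.5,-0.35) {$w$};
\node at (7,-0.35) {$T+2w$};
\end{tikzpicture}
\caption{The three boxes in the proof of Theorem~\ref{thm:main}, for $k=3$.}
\label{fig:boxes}
\end{figure}

\begin{remark}
Kurpisz and Suter also prove the factor $7$ for parallelograms with two horizontal sides. The spine of such a polygon is its left side, so $\base(p)\height(p)=\area(p)$. For $H=h$ we get $T=A/h$, and the same packing has area $2A+5wh\leq7\opt(I)$.
\end{remark}

\section{An Efficient $9$-Approximation for \textsc{Polygon Strip Packing}}
\label{sec:strip}

Theorem~\ref{thm:main} lets us prescribe one side of the container, so it applies to strips without any repacking.

\begin{corollary}
\label{cor:strip}
\textsc{Polygon Strip Packing} admits a $9$-approximation in time $\mathcal{O}(n\log n+N)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with the roles of the two axes exchanged and with $H=1\geq w$. This packs $I$ into a box of width $1$ and height at most $4A+5h\leq9\opt(I)$.
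\end{proof}

\section{An Efficient $8$-Approximation for Both Problems}
\label{sec:eight}

We close with a refinement that saves one more $w$. If all slants in Lemma~\ref{lem:shelf} are non-negative, then~\eqref{eq:fan} gives $x\geq0$. If all are negative, it gives $x\leq T$. In either case, a shelf of width $T+w$ is enough. We arrange this for every shelf but the first by averaging over an offset, in the spirit of the shifting technique of Hochbaum and Maass~\cite{hochbaum}.

\begin{theorem}
For every $H\geq h$, one can pack $I$ in time $\mathcal{O}(n\log n+N)$ into a box of height $H$ and width at most $4A/H+4w$. This gives $8$-approximations for \textsc{Polygon Area Minimization} and \textsc{Polygon Strip Packing}.
\end{theorem}

\begin{proof}
Define $T$ by~\eqref{eq:T}, and give each polygon $p$ an interval of the form $[a,b)$ and of length $\min\{\base(p),T\}$. Starting at $0$, lay the intervals end to end on the real line, going right for the polygons of non-negative slant and left for the others. In both directions, use the order of non-increasing height.

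For an offset $t\in[0,T)$, call $p$ \textbf{cut} if its interval meets $t+T\mathbb{Z}$. For uniformly random $t$, this has probability at most $\base(p)/T$. By~\eqref{eq:T}, the expected total height of the cut polygons is at most $H$. Fix an offset that minimizes this total. The cut polygons then fit into a $w\times H$ box.

Now walk outwards from $0$ in both directions. Let $S_0$ contain the polygons met before any cut polygon in their direction. For each cut polygon $c$, let $S_c$ be the maximal run of uncut polygons directly following $c$. These sets, some of which may be empty, partition the uncut polygons. The intervals of any one set are consecutive and avoid $t+T\mathbb{Z}$, so their total length is at most $T$. An interval of length $T$ is always cut, so this total length equals the total base of the set.

By Lemma~\ref{lem:shelf}, $S_0$ fits into a $(T+2w)\times H$ box. The members of $S_c$ are no taller than $c$, and their slants are all non-negative or all negative. So $S_c$ fits into a shelf of size $(T+w)\times\height(c)$, and these shelves together fit into a $(T+w)\times H$ box. The three boxes have total width $2T+4w\leq4A/H+4w$. The two approximation factors follow as in Theorem~\ref{thm:main} and Corollary~\ref{cor:strip}.

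It remains to find $t$. Modulo $T$, the intervals are $n$ arcs on a circle, weighted by the heights of their polygons. No interval is longer than $T$, so the endpoints of the arcs can be computed one after another in total time $\mathcal{O}(n)$. Sorting them and sweeping once around the circle finds a point covered by least total weight in time $\mathcal{O}(n\log n)$.
\end{proof}

\end{document}
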